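\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\E}{{\mathbb E}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}

\begin{document}

\title{Short proofs for percolation in Poisson graphs\\ with i.i.d.\ degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prescribe i.i.d.\ positive degrees for the points of a Poisson process in
$\RR^d$. Deijfen, H\"aggstr\"om and Holroyd determined when a
translation-invariant graph with these degrees can have only finite
components, can percolate, or can be connected. They also gave conditions for
percolation and non-percolation in the stable multi-matching. We give short,
self-contained proofs of both theorems. The first follows from a greedy
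procedure, run on finite clumps that are defined by closest pairs. The
non-percolation result follows from the observation that removing the longest
edge at a vertex preserves stability.
\end{abstract}

\section{Introduction}

Let $V$ be the set of points of a Poisson process of intensity $1$ in $\RR^d$,
and let $D$ be a random variable with law $\mu$ on $\{1,2,\ldots\}$. Given $V$,
let $(D_x)_{x\in V}$ be independent copies of $D$. We think of $x$ as carrying
$D_x$ stubs, which are to be paired into edges, and ask what the components of
the resulting graph can look like. Our purpose is to simplify the proofs of the
two theorems of Deijfen, H\"aggstr\"om and Holroyd \cite{DHH} on this question.

A {\bf matching scheme} is a random simple graph $G$ on $V$ in which every $x$
has degree $D_x$, and whose law (jointly with the points and their marks) is
translation-invariant. It is a {\bf factor} if it is a measurable function of
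the marked points that commutes with translations. The {\bf intensity} of a
translation-invariant subset of $V$ is the expected number of its points in
$Q=[0,1)^d$; it vanishes only if the set is a.s.\ empty. We write $\PP^*$ for
the Palm law and $C$ for the number of vertices in the component of the origin.
Thus $\PP^*(C=\infty)$ is the intensity of the points lying in infinite
components. The first theorem is \cite[Theorem 1.1]{DHH}.

\begin{theorem}\label{th:schemes}
Let $d\geq 1$.
\begin{itemize}
\item[\rm(a)] Every $\mu$ admits a factor matching scheme with
$\PP^*(C<\infty)=1$.
\item[\rm(b)] If $\PP(D\geq 2)>0$, then some factor matching scheme a.s.\ has
exactly one infinite component, and satisfies
$\PP^*(C=\infty\mid D_0\geq 2)=1$.
\item[\rm(c)] These three conditions are equivalent:
{\rm(i)} $\E[D]\geq 2$;
{\rm(ii)} some matching scheme is a.s.\ connected;
{\rm(iii)} some factor matching scheme is a.s.\ connected.
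\end{itemize}
\end{theorem}

The second theorem, \cite[Theorem 1.2]{DHH}, concerns one particular scheme.

\begin{defi}
A graph on $V$ is {\bf stable} if, whenever two distinct points $x,y$ are not
adjacent, at least one of them has no edge longer than $|x-y|$.
\end{defi}

\noindent We prove in Proposition \ref{prop:stable} that a.s.\ exactly one
stable graph has degrees $(D_x)$. It is called the {\bf stable multi-matching}.

\begin{theorem}\label{th:stable}
The stable multi-matching has the following properties.
\begin{itemize}
\item[\rm(a)] For each $d\geq 2$ there is a $k=k(d)$ such that
$\PP(D\geq k)=1$ implies $\PP^*(C=\infty)>0$.
\item[\rm(b)] For each $d\geq 1$, if $\PP(D\leq 2)=1$ and $\PP(D=1)>0$, then
$\PP^*(C=\infty)=0$.
\end{itemize}
\end{theorem}

The original proof of Theorem \ref{th:schemes} uses the doubly infinite path of
Holroyd and Peres \cite{HP}, which is built from nested partitions by way of a
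one-ended tree. It also uses two-colour stable matchings, stable
multi-matchings with forbidden pairs, and two divisions of the points into
types of prescribed intensities. We need only the nested partitions, for which
we give a construction in a few lines. All the schemes then come from one
greedy procedure.

The original proof of Theorem \ref{th:stable} (b) first shows that a doubly
infinite path has an edge longer than both of its neighbours. It then resamples
degrees and follows the matching algorithm on the new configuration. We observe
that the longer edge at \emph{any} vertex of the path will do, and that this
can be read off from the definition of stability. For part (a) the gain is more
modest: we use a standard block argument whose blocks are independent, so the
domination theorem of \cite{LSS} is not needed.

Section \ref{sect:background} describes earlier work and proves the
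preliminaries. Theorem \ref{th:schemes} is proved in Section \ref{sect:greedy},
and the two parts of Theorem \ref{th:stable} in Sections \ref{sect:perc} and
\ref{sect:nonperc}. The proofs of the two theorems share only Section
\ref{sect:mt}. Section \ref{sect:open} mentions two questions.

\section{Background and preliminaries}\label{sect:background}

\subsection{Earlier work}

Several ideas below come from \cite{DHH}: using cliques to get finite
components, attaching the points of degree $1$ to a path through the others,
finding mutual near neighbours in a stable graph, and cutting a doubly infinite
path to reach a contradiction. Lopes \cite{Lo} proved two-colour versions of
several of the results by similar methods. Jahnel and T\'obi\'as \cite{JT} also
cut paths, to exclude percolation in a class of graphs with degrees at most
$2$. They use that edges survive the deletion of other points, which fails for
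stable matchings.

Nested partitions of the kind in Lemma \ref{le:clumps} were constructed by
Holroyd and Peres \cite{HP} using random spheres, and by Tim\'ar \cite{T}, for
general point processes, using Voronoi cells. Both papers build graphs clump by
clump, and \cite{HP} obtains perfect matchings greedily in this way. Our
construction borrows the idea of min-wise hashing \cite{B}: two sets that
nearly coincide are likely to have the same minimal element. Maximal families
of finite sets are a familiar tool in orbit equivalence \cite{KM}, and our
proof of (ii)$\Rightarrow$(i) is the usual marker argument for Levitt's bound
on cost \cite{Le,KM}.

Proposition \ref{prop:stable} is essentially \cite[Proposition 2.2]{DHH}. Our
proof uses a recursion like the one in \cite{HMP}, together with a subcritical
comparison of the sort used to exclude descending chains \cite{HM}. The block
argument of Section \ref{sect:perc} is of the type used for nearest neighbour
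graphs; see \cite{HM,TY,BB}.

Beyond elementary probability, we use the following textbook facts. The marked
Poisson process is ergodic under translations, and its interpoint distances are
a.s.\ distinct. The expected number of $n$-tuples of distinct points of $V$ in
a Borel subset of $(\RR^d)^n$ equals the volume of that subset. (See \cite{LP}
for these.) For $d\geq 2$ there is a $p<1$ such that independent site
percolation on $\Z^d$ with parameter at least $p$ a.s.\ has an infinite cluster
\cite{G}.

\subsection{Mass transport}\label{sect:mt}

Suppose that the points of $V$ send non-negative masses to each other in a
translation-invariant way. The expected mass sent from $Q$ to $Q+z$ equals that
sent from $Q-z$ to $Q$. Summing over $z\in\Z^d$ gives the {\bf mass transport
principle} (see \cite{BLPS,HP}): the points in $Q$ send and receive the same
expected total mass. We record two well-known consequences. A {\bf ray} is a
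component that is a singly infinite path.

\begin{lemma}\label{le:mt}
A translation-invariant subset of $V$ is a.s.\ empty or infinite. A
translation-invariant graph on $V$ a.s.\ has no ray.
\end{lemma}

\begin{proof}
If no point sends more than unit mass, then a.s.\ no point receives infinite
mass. For the first claim, when the subset is finite and non-empty, let every
point of $V$ send unit mass to its lexicographically first element. For the
second, let every point of a ray send unit mass to its endpoint.
\end{proof}

\subsection{The stable multi-matching}

\begin{prop}\label{prop:stable}
For almost every $V$, each sequence ${\bf D}=(D_x)_{x\in V}$ of positive
integers determines a graph $\Gamma({\bf D})$ on $V$ such that any stable graph
with degrees ${\bf D}$ equals $\Gamma({\bf D})$. For i.i.d.\ marks,
$\Gamma({\bf D})$ is a factor matching scheme and is a.s.\ stable.
\end{prop}

\begin{proof}
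Let $r_j$ be the radius of a ball of volume $j/2$, and let $H_j$ be the graph
joining the pairs in $V$ whose distance lies in $(r_{j-1},r_j]$. The expected
number of self-avoiding $n$-step paths in $H_j$ that start in $Q$ is $2^{-n}$.
Hence a.s.\ all components of all the $H_j$ are finite.

It follows that exactly one graph $\Gamma({\bf D})$ satisfies the rule
\begin{equation}\label{eq:rec}
xy\text{ is an edge}\iff
\begin{array}{l}\text{each }z\in\{x,y\}\text{ has fewer than }D_z\\
\text{edges shorter than }|x-y|.\end{array}
\end{equation}
Indeed, take $H_1,H_2,\ldots$ in turn, and decide the pairs in each component
in order of increasing length. When $xy$ is reached, all shorter pairs
containing $x$ or $y$ have already been decided.

A stable graph with degrees ${\bf D}$ satisfies \eqref{eq:rec}: if $xy$ is an
edge, then each endpoint $z$ has only $D_z-1$ other edges, and if it is not,
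then some endpoint $z$ has $D_z$ shorter edges. This proves the first claim.

By \eqref{eq:rec}, each $x$ has degree at most $D_x$ in $\Gamma({\bf D})$, and
the graph is stable. Also by \eqref{eq:rec}, the points $x$ of degree less than
$D_x$ are pairwise adjacent, so there are finitely many. For i.i.d.\ marks
there are therefore none, by Lemma \ref{le:mt}. The construction is measurable
and commutes with translations.
\end{proof}

\section{Greedy schemes suffice}\label{sect:greedy}

We begin the proof of Theorem \ref{th:schemes} with the nested partitions.

\begin{lemma}\label{le:clumps}
As a factor of $V$, one can define for each $n\geq 1$ a partition of $V$ into
finite sets, called {\bf $n$-clumps}, so that a.s.\ each $n$-clump lies in an
$(n+1)$-clump and each finite subset of $V$ lies in some clump.
\end{lemma}

\begin{proof}
For $x\in V$, let $a_n(x)$ be the closest pair of points of $V$ in the cube of
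side $4^n$ centred at $x$, or $\{x\}$ if the cube contains no other point. Put
$x$ and $y$ in the same $n$-clump if $a_m(x)=a_m(y)$ for all $m\geq n$. The
clumps are nested and bounded. It remains to show that a.s., for all
$x,y\in V$, we have $a_n(x)=a_n(y)$ for all large $n$.

Let $W_n^{\pm}$ be the cubes of side $4^n\pm 2^n$ centred at the origin. Glue
opposite faces of $W_n^+$ to form a torus, and let $b_n$ be the a.s.\ unique
closest pair of $V\cap W_n^+$ in the torus metric (empty if there is no pair).
The law of $b_n$ is invariant under translations of the torus, so
\[
\PP(b_n\not\subset W_n^-)\leq
2\,\frac{{\rm vol}(W_n^+\setminus W_n^-)}{{\rm vol}(W_n^+)}\leq 4d\,2^{-n}.
\]
By the Borel--Cantelli lemma, a.s.\ $b_n\subset W_n^-$ for all large $n$. The
torus length of $b_n$ is eventually at most the distance between any two fixed
points of $V$, whereas $W_n^-$ is at distance $2^{n-1}$ from the glued faces.
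So for large $n$ the torus length of $b_n$ equals its Euclidean length. Gluing
cannot increase distances, so $b_n$ is then the Euclidean closest pair in
$W_n^+$, and hence in every cube between $W_n^-$ and $W_n^+$. For each
$x\in V$ this gives $a_n(x)=b_n$ for all large $n$.
\end{proof}

We shall add edges by {\bf sweeps}. A sweep is specified by saying which finite
sets are {\bf admissible} in the current graph. At stage $n=1,2,\ldots$, in
each $n$-clump, list the points lexicographically and examine all subsets in
binary order. Whenever the subset examined is admissible, join all its points
to each other.

Four definitions of admissibility are used below. In each of them, edges added
in one $n$-clump at stage $n$ do not affect admissibility in another. The
clumps can thus be treated simultaneously, and the limiting graph is a factor.
Also, in each of them a set becomes inadmissible once it is joined up, and
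adding edges never makes a set admissible. Hence
\begin{equation}\label{eq:max}
\begin{array}{l}
\text{after stage $n$, no subset of an $n$-clump is admissible;}\\
\text{after the whole sweep, no finite set is admissible.}
\end{array}
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:schemes} (a)]
Sweep once, starting with no edges. A set is admissible if, for some $k$, it
consists of $k+1$ points that all have mark $k$ and have no edges yet. By
\eqref{eq:max}, at most $k$ points of mark $k$ are left without edges, and by
Lemma \ref{le:mt} none are. So every $x$ lies in a component that is a complete
graph on $D_x+1$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:schemes} (b)]
Call $x$ a {\bf leaf} if $D_x=1$, and {\bf free} if its current degree is less
than $D_x$. Starting with no edges, perform three sweeps in succession, with
the following admissible sets.
\begin{itemize}
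\item[] Sweep 1. Two non-leaves that have at most one edge each and are not
yet connected by a path.
\item[] Sweep 2. A free leaf and a free non-leaf.
\item[] Sweep 3. Two free points that are not adjacent.
\end{itemize}
The resulting graph $G$ is simple, and no $x$ has degree above $D_x$. By
\eqref{eq:max}, the points still free after Sweep 3 are pairwise adjacent. They
are therefore finite in number, so by Lemma \ref{le:mt} there are none. Thus
$G$ is a factor matching scheme.

After stage $n$ of Sweep 1, all edges lie within $n$-clumps, and the non-leaves
of each $n$-clump form disjoint finite paths (possibly single points). There is
at most one such path per clump, since endpoints of two different paths would
form an admissible pair. By Lemma \ref{le:clumps}, all non-leaves therefore lie
in one component of $G$, which is infinite since $\PP(D\geq 2)>0$. Any other
component consists of two leaves.
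\end{proof}

\begin{proof}[Proof of Theorem \ref{th:schemes} (c)]
The implication (iii)$\Rightarrow$(ii) is immediate.

For (i)$\Rightarrow$(iii), take the scheme just constructed. It is connected if
no leaf is free after Sweep 2. Suppose that some leaf is free after Sweep 2
with positive probability, and hence a.s.\ by ergodicity. Then the leaves
attached in Sweep 2 have intensity $\lambda<\PP(D=1)$. By \eqref{eq:max}, no
non-leaf $y$ is free after Sweep 2, so $y$ has acquired at least $D_y-2$
leaves. Let each attached leaf send unit mass to its neighbour. The mass
transport principle gives $\lambda\geq\E[(D-2)^+]$, and so
\[
\E[D]-2=\E[(D-2)^+]-\PP(D=1)<0,
\]
contrary to (i).

For (ii)$\Rightarrow$(i), let $G$ be a connected matching scheme. Let $S$ be
the set of points with no other point within distance $r$. Its intensity
$\varepsilon$ is positive, so $S$ is a.s.\ non-empty, and $\varepsilon\to0$ as
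$r\to\infty$. Let each $x\notin S$ send unit mass to its lexicographically
first neighbour that is closer to $S$ in graph distance. No edge is used in
both directions, so the masses sent and received by a point $x$ add up to at
most $D_x$. The mass transport principle gives $\E[D]\geq 2(1-\varepsilon)$.
Now let $r\to\infty$.
\end{proof}

\section{Percolation for large degrees}\label{sect:perc}

\begin{proof}[Proof of Theorem \ref{th:stable} (a)]
Put $m=d+1$. Partition $\RR^d$ into cubic {\bf cells} of side $a$, and group
these into cubic {\bf blocks} of $(2m+1)^d$ cells. Call a block {\bf good} if
each of its cells contains a point of $V$ and the whole block contains at most
$k/2$ points. Different blocks are good independently. By choosing first $a$
and then $k$ large, we make the probability of being good so close to $1$ that
a.s.\ there is an infinite cluster of good blocks, where blocks are adjacent if
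they share a face.

Assume $\PP(D\geq k)=1$, and select one point in each non-empty cell. Consider
two adjacent good blocks and the straight row of cells joining their central
cells. Let $x,y$ be the selected points of consecutive cells in this row. Then
$|x-y|\leq a\sqrt{d+3}<ma$, while $x$ and $y$ are at distance at least $ma$
from the complement of the two blocks. These blocks together contain at most
$k$ points, so fewer than $k$ other points lie within distance $|x-y|$ of $x$.
Hence $x$ has an edge longer than $|x-y|$, and so does $y$. By stability, $x$
and $y$ are adjacent.

The selected points of the two central cells are thus connected, and an
infinite cluster of good blocks yields an infinite component. Hence
$\PP^*(C=\infty)>0$.
\end{proof}

\section{Non-percolation for degrees one and two}\label{sect:nonperc}

\begin{lemma}\label{le:cut}
If $G$ is stable and $xy$ is the longest edge at $x$, then $G-xy$ is stable.
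\end{lemma}

\begin{proof}
Removing an edge cannot spoil the condition for a pair that was already
non-adjacent. The only new non-adjacent pair is $x,y$, and $x$ has no edge
longer than $|x-y|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stable} (b)]
By Lemma \ref{le:mt}, the stable multi-matching $G=\Gamma({\bf D})$ a.s.\ has
no ray. For distinct $x,y\in V$, let ${\bf D}^{xy}$ be ${\bf D}$ with the marks
at $x$ and $y$ replaced by $1$. Given $V$, its law is that of ${\bf D}$
conditioned on $D_x=D_y=1$, an event of probability $\PP(D=1)^2>0$. Since $V$
is countable, a.s.\ none of the graphs $\Gamma({\bf D}^{xy})$ has a ray.

Suppose that $G$ has an infinite component. The degrees are at most $2$ and
there is no ray, so this component is a doubly infinite path. Take any $x$ on
it, and let $xy$ be the longer edge at $x$. The graph $G-xy$ has degrees
${\bf D}^{xy}$ and is stable by Lemma \ref{le:cut}, so it equals
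$\Gamma({\bf D}^{xy})$ by Proposition \ref{prop:stable}. But $G-xy$ has two
rays. Hence a.s.\ $G$ has no infinite component.
\end{proof}

\section{Open problems}\label{sect:open}

\paragraph{Degree exactly two.} The last proof needs $\PP(D=1)>0$, and it does
not address the question from \cite{DHH} of whether the stable multi-matching
percolates when $D\equiv 2$. For $d=1$, Deijfen, Holroyd and Peres \cite{DHP}
derived percolation from a statement about a finite interval that is supported
by simulations.

\paragraph{Edge lengths.} We have made no attempt to keep the edges short in
Section \ref{sect:greedy}. For $d\geq 2$ and a given $\mu$ with $\E[D]=2$, how
fast can the tail of the edge length decay in a connected factor matching
scheme?

\end{document}
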